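\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\calclayout

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Cohom}{\mathfrak{Cohom}}
\DeclareMathOperator{\fHom}{\mathfrak{Hom}}
\newcommand{\RHom}{\mathbb R\!\Hom}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\LD}{\mathbb L\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\Qcoh}{{\operatorname{\mathsf{--Qcoh}}}}
\newcommand{\Lcth}{{\operatorname{\mathsf{--Lcth}}}_{\mathbf W}}
\newcommand{\Ctrh}{{\operatorname{\mathsf{--Ctrh}}}}
\newcommand{\Pre}{{\operatorname{\mathsf{--Pre}}}}
\newcommand{\Cop}{{\operatorname{\mathsf{--Cop}}}}
\newcommand{\sD}{\mathsf D}
\newcommand{\Dqc}{\mathsf D_{\mathsf{qc}}}
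\newcommand{\Dct}{\mathsf D_{\mathsf{ct}}}
\newcommand{\Dco}{\mathsf D^{\mathsf{co}}_{X\text{-}\mathsf{red}}}
\newcommand{\Dctr}{\mathsf D^{\mathsf{ctr}}_{X\text{-}\mathsf{red}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
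\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title{$\cD$-$\Omega$ quadrality over quasi-separated schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski's quadrality theorem identifies four triangulated categories attached to a finite locally free twisted Lie algebroid over a quasi-compact semi-separated scheme. They are formed by quasi-coherent and contraherent modules over the enveloping algebra and over the Chevalley--Eilenberg CDG-algebra. We determine how far the assumptions on the scheme can be relaxed. The Koszul duality on the contra side holds over every scheme. The whole quadrality holds over a quasi-separated scheme and its quasi-compact open subschemes if and only if two explicit conditions are satisfied: a weak proregularity condition on intersections of affine open subschemes, and a formal version of tautness. In particular, it holds over all Noetherian schemes, and it holds over a locally Noetherian scheme exactly when the irreducible components are quasi-compact.
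\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\medskip

Modules over a ring of differential operators $\cD$ and DG-modules over the de~Rham complex $\Omega$ are related by a Koszul duality. Its derived forms were studied by Kapranov~\cite{Kap} and Beilinson--Drinfeld~\cite[Section~7.2]{BD}. Positselski stated them in terms of coderived and contraderived categories~\cite[Appendix~B]{Pkoszul}, \cite{Prel}. Over a nonaffine scheme, the contraderived half of the theory requires contraherent cosheaves~\cite{Pcosh}.

Let $X$ be a scheme with an open covering $\bW$, and let $(\g,\widetilde\g)$ be a twisted Lie algebroid over $X$ with $\g$ finite locally free of bounded rank. Write $\cA$ for its twisted enveloping quasi-algebra and $\cB$ for its Chevalley--Eilenberg CDG-quasi-algebra. The basic example is $\cA=\cD^{\mathsf{cr}}_{X/S}$ and $\cB=\Omega^\bullet_{X/S}$ for a smooth morphism $X\to S$. For \emph{quasi-compact semi-separated}~$X$, the main result of~\cite{Pdomc} (Theorem~14.18 there) is a commutative square of triangulated equivalences, called the \emph{quadrality}:
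\begin{equation}\label{square}
\begin{gathered}
\xymatrix{
\sD(\cA\Qcoh)\ar@{=}[r]\ar@{=}[d] & \Dco(\cB\Qcoh)\ar@{=}[d]\\
\sD(\cA\Lcth)\ar@{=}[r] & \Dctr(\cB\Lcth).}
\end{gathered}
\end{equation}
The upper row involves quasi-coherent sheaves, and the lower one $\bW$-locally contraherent cosheaves. The right column consists of the reduced coderived and contraderived categories. The rows are Koszul dualities, and the columns are co-contra correspondences.

All four categories make sense over any scheme, and the upper row is an equivalence in that generality~\cite[Corollary~14.9]{Pdomc}. For $\cA=\cO_X$, the left column is also known over Noetherian schemes of finite Krull dimension~\cite[Theorem~6.8.1]{Pcosh}. The proofs in~\cite{Pdomc} rely on having enough flat quasi-coherent sheaves and enough locally injective cosheaves. Both properties fail on every quasi-compact quasi-separated scheme that is not semi-separated, by the theorems of Sl\'avik--\v S\v tov\'\i\v cek~\cite{SS} and Positselski~\cite{Pss}.

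In this paper we find the range of validity of~\eqref{square} among quasi-separated schemes. It is described by two conditions.
\begin{itemize}
\item We call $X$ \emph{weakly semi-separated} if $H^q(U\cap V,\widetilde J)=0$ for all $q>0$, all affine open $U,V\subset X$, and all injective $\cO(U)$-modules~$J$.
\item For quasi-compact open subsets $U,Y\subset X$, we write $U\Subset Y$ if the following holds on every affine open $\Spec R\subset X$: whenever $I\subset R$ is a finitely generated ideal with zero locus $\Spec R\setminus Y$, the zero locus of $\bigcap_nI^n$ does not meet~$U$. We call $X$ \emph{formally taut} if for every $U$ there is a $Y$ with $U\Subset Y$.
\end{itemize}

The left column of~\eqref{square} is given in~\cite{Pdomc} by the contraherent Hom functor $\fHom_\cA(\cA,-)$ and the contratensor product $\cA\odot_\cA-$. On any quasi-separated scheme the formulas for these functors have derived versions $\Psi$ and~$\Phi$. They fit in a diagram
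$$
\xymatrix{
\sD(\cA\Qcoh)\ar[r]^-\iota & \Dqc\ar@<3pt>[r]^\Psi
& \Dct\ar@<3pt>[l]^\Phi & \sD(\cA\Lcth)\ar[l]_-\lambda,}
$$
where $\Dqc$ and $\Dct$ consist of the complexes of presheaves and copresheaves that are quasi-coherent, respectively contraherent, up to quasi-isomorphism. We say that $\Psi$ and $\Phi$ \emph{lift to mutually inverse equivalences} if there is a triangulated equivalence $\Theta\colon\sD(\cA\Qcoh)\to\sD(\cA\Lcth)$ with $\lambda\Theta\simeq\Psi\iota$ and $\iota\Theta^{-1}\simeq\Phi\lambda$.

\begin{mainthm}
Both rows of~\eqref{square} are equivalences for every scheme~$X$. If $X$ is quasi-separated, then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ is weakly semi-separated and formally taut;
\item[(b)] the functors $\iota$, $\lambda$, $\Phi$, and $\Psi$ are equivalences;
\item[(c)] $\Psi$ and $\Phi$ lift to mutually inverse equivalences over $X$ and over each of its quasi-compact open subschemes.
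\end{enumerate}
Under these conditions, the derived contratensor products over $\cA$ and over $\cB$ make~\eqref{square} a commutative square of triangulated equivalences.
\end{mainthm}

For quasi-compact semi-separated $X$ we recover the square of~\cite{Pdomc}. Condition~(a) also holds for \emph{all Noetherian schemes}, whatever their dimension or diagonal. A locally Noetherian scheme satisfies it exactly when its irreducible components are quasi-compact. Neither half of~(a) is automatic.

The clause about open subschemes in~(c) can be omitted if $X$ is semi-separated or locally Noetherian; we do not know whether it can be omitted in general. Nor do we classify the schemes admitting some unrelated abstract equivalence. However, Example~\ref{no-equivalence} gives a regular one-dimensional semi-separated scheme for which $\sD(X\Qcoh)$ and $\sD(X\Ctrh)$ are not equivalent in any way.

Several ingredients have predecessors. For $\cA=\cO_X$ and quasi-compact~$X$, the acyclicity of injective modules is the classical reason why $\iota$ is an equivalence; see~\cite[Appendix~B]{TT} and~\cite[Section Tag~08D6]{SP}. Verdier showed that it can fail~\cite[Expos\'e~II, Appendice~I]{SGA6}. The equivalence $\Dqc\simeq\Dct$ is an analogue of covariant Verdier duality~\cite[Section~5.5.5]{Lur}. For quasi-compact $X$ and $\cA=\cO_X$ it is a form of Zariski $!$-descent, familiar from six-functor formalisms~\cite{Scho}. Taut spaces were introduced by Huber~\cite{Hub}, and they play a related role in the work of Soor on rigid spaces~\cite{Soor}. The truncations that we use instead of adjusted resolutions are weight decompositions in the sense of Bondarko~\cite{Bon} and Pauksztello~\cite{Pau}. We turn them into complexes by Deligne's d\'ecalage, as in the construction of the realization functor~\cite[Section~3.1]{BBD}.

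The paper is organized as follows. Section~\ref{conditions-secn} contains the commutative algebra behind the two conditions. The functors $\Phi$ and $\Psi$ are constructed in Section~\ref{presheaves-secn}, and Section~\ref{verdier-secn} shows that they are equivalences on formally taut schemes. The implication (a)$\Rightarrow$(b) is completed in Section~\ref{naive-secn}, and the converse implications are proved in Section~\ref{necessity-secn}. These sections apply to any faithfully flat quasi-coherent quasi-algebra. Section~\ref{koszul-secn} treats the rows of~\eqref{square}, and Section~\ref{quadrality-secn} assembles the square.

\Section{Two Conditions on a Scheme}\label{conditions-secn}

All complexes are cohomologically graded and may be unbounded. The symbols $\sD^{\ge n}$, $\sD^{\le n}$, and $\sD^{<n}$ refer to the degrees in which the cohomology may be nonzero. Canonical truncations are denoted by~$\tau$, and silly truncations by~$\sigma$.

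\subsection{Koszul and \v Cech complexes}\label{cech-subsecn}
Let $R$ be a commutative ring and $Y=D(x_1)\cup\dots\cup D(x_r)\subset\Spec R$. Denote by $C_R(Y)$ the \v Cech complex
$$\textstyle
\bigoplus_iR[x_i^{-1}]\longrightarrow\bigoplus_{i<j}R[(x_ix_j)^{-1}]\longrightarrow\dotsb,
$$
placed in degrees $\ge0$. Any other finite affine covering of $Y$ gives a quasi-isomorphic finite complex of flat modules.

Let $K_n$ be the Koszul complex on $x_1^n,\dots,x_r^n$, placed in degrees $-r,\dots,0$. Put $P_n=(K_n/R)[-1]$. These complexes form projective systems, and $C_R(Y)=\varinjlim_n\Hom_R(P_n,R)$. Hence for $N\in\sD(R)$ we have
\begin{equation}\label{towers}
\begin{aligned}
C_R(Y)\ot_RN&\simeq\hocolim_n\Hom_R(P_n,N),\\
\RHom_R(C_R(Y),N)&\simeq\holim_n(P_n\ot_RN),
\end{aligned}
\end{equation}
and there is a distinguished triangle
\begin{equation}\label{completion}
\RHom_R(C_R(Y),N)\longrightarrow N\longrightarrow\holim_n(K_n\ot_RN).
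\end{equation}

\subsection{Weakly semi-separated schemes}\label{wss-subsecn}
Let $R\to A$ be a ring homomorphism making $A$ a flat right $R$-module. For an injective left $A$-module $J$ we have
\begin{equation}\label{injective-formula}
H^q(C_R(Y)\ot_RJ)=\varinjlim\nolimits_n\Hom_A(A\ot_RH^{-q}(P_n),\,J).
\end{equation}
This vanishes for all $J$ if and only if the projective system $A\ot_RH^{-q}(P_n)$ is pro-zero. To see the ``only if'', embed a term of the system into an injective module. The argument is Grothendieck's~\cite[Expos\'e~II]{SGA2}.

Let us say that $Y$ is \emph{weakly affine in $\Spec R$} if the systems $H^{-q}(K_n)=H^{1-q}(P_n)$ are pro-zero for all $q\ge2$. Weak proregularity~\cite{Sche} is the stronger requirement that $H^{-q}(K_n)$ be pro-zero for all $q\ge1$. By~\eqref{injective-formula}, a quasi-separated scheme is weakly semi-separated if and only if $U\cap V$ is weakly affine in $U$ for all affine open $U$ and~$V$.

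It suffices to check this for $U$ and $V$ in one affine covering. Indeed, the pro-zero condition is local in~$U$. The cohomological condition is local in~$V$, because it expresses the vanishing of the higher direct images of~$\widetilde J$, which are quasi-coherent.

\begin{lem}\label{amplitude-lem}
Let $Y$ be weakly affine in $\Spec R$, and let $N\in\sD(R)$.

\textup{(a)} If $L\ot^{\mathbb L}_RN\in\sD^{\ge0}$ for all $R$-modules $L$, then $\RHom_R(C_R(Y),N)\in\sD^{\ge0}$.

\textup{(b)} If $\RHom_R(L,N)\in\sD^{\le0}$ for all $R$-modules $L$, then $C_R(Y)\ot_RN\in\sD^{\le0}$.
\end{lem}

\begin{proof}
Consider objects of $\sD(R)$ with cohomology in a fixed interval of $r$ degrees. A composition of $r$ morphisms between such objects is zero if each of them is zero on cohomology. So for every $n$ there is an $m\ge n$ for which $\tau^{<0}P_m\to\tau^{<0}P_n$ vanishes. Then $P_m\to P_n$ factorizes in $\sD(R)$ through the module $L=H^0(P_m)$.

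In~(a), it follows that the system $H^i(P_n\ot_RN)$ is pro-zero for $i<0$. Now apply~\eqref{towers} and the Milnor exact sequence. In~(b), it follows that $\varinjlim_nH^i\Hom_R(P_n,N)=0$ for $i>0$.
\end{proof}

\begin{exs}\label{wss-exs}
(1) Semi-separated schemes are weakly semi-separated. So are locally Noetherian schemes, since injective modules over a Noetherian ring give flasque sheaves.

(2) The following example is of Verdier's type. Let $k$ be a field and $R$ the trivial extension of $k[x,y]$ by the module $\bigoplus_nk[x,y]/(x^n,y^n)$. Glue two copies of $\Spec R$ along $D(x)\cup D(y)$. The module $H^{-2}(K_n)$ is the annihilator of $(x^n,y^n)$ in~$R$. Its map to $H^{-2}(K_1)$ is the multiplication by $(xy)^{n-1}$, which is nonzero on the $n$-th summand. So this quasi-compact quasi-separated scheme is not weakly semi-separated.
\end{exs}

\subsection{Formally taut schemes}
The relation $U\Subset Y$ says that every $t\in R$ with $D(t)\subset U$ has a power lying in $\bigcap_nI^n$. This does not depend on the choice of~$I$. The condition passes to affine open subsets of $\Spec R$, and can be checked on a finite affine covering of $\Spec R$. Hence it suffices to check it on one affine covering of~$X$. It is preserved by enlarging $Y$ and by finite unions in~$U$.

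\begin{lem}\label{taut-lem}
Let $I=(x_1,\dots,x_r)\subset R$, and let $U\subset\Spec R$ be a quasi-compact open subset disjoint from the zero locus of $\bigcap_nI^n$. Let $N\in\sD(R)$.

\textup{(a)} If $\RHom_R(R[x_i^{-1}],N)=0$ for all $i$, then $C_R(U)\ot_RN=0$.

\textup{(b)} If $R[x_i^{-1}]\ot_RN=0$ for all $i$, then $\RHom_R(C_R(U),N)=0$.
\end{lem}

\begin{proof}
We can choose $C_R(U)$ with terms that are finite sums of modules $R[t^{-1}]$, where $t\in\bigcap_nI^n$. So it suffices to show that $t^2$ annihilates $H^*(N)$ for every such~$t$.

In~(a), we have $N\simeq\holim_n(K_n\ot_RN)$ by~\eqref{completion}. Since $t\in(x_1^n,\dots,x_r^n)$, the action of $t$ on every $K_n$ is homotopic to zero. The claim follows from the Milnor sequence. In~(b), each element of $H^*(N)$ is annihilated by a power of~$I$, hence by~$t$.
\end{proof}

\begin{exs}\label{taut-exs}
(1) A quasi-compact quasi-separated scheme is formally taut: take $Y=X$.

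(2) If the closure of $U$ lies in $Y$, then $U\Subset Y$. Indeed, for $D(t)\subset U$ the ideals $I$ and $\ker(R\to R[t^{-1}])$ are then comaximal. So $t^k=at^k$ for some $k$ and some $a\in I$, and $t^k\in\bigcap_nI^n$.

For locally Noetherian $X$ the converse holds, because $\bigcap_nI^n$ is annihilated by an element of $1+I$ by Krull's theorem. In this case the closure of $U$ is the union of the finitely many irreducible components meeting~$U$. Thus a locally Noetherian scheme is formally taut if and only if its irreducible components are quasi-compact.

(3) In general, closures need not be quasi-compact. Let $R$ be a valuation ring whose maximal ideal $\mathfrak m$ is the union of the smaller prime ideals. The scheme $X=\Spec R\setminus\{\mathfrak m\}$ is irreducible, separated, and not quasi-compact. Its quasi-compact open subsets are the sets $D(t)$ with $t\in\mathfrak m$. Choose a prime $\mathfrak p\ne\mathfrak m$ containing $t$ and an element $s\in\mathfrak m\setminus\mathfrak p$. Then $t\in\bigcap_ns^nR$, so $D(t)\Subset D(s)$. Hence $X$ is formally taut.
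\end{exs}

\Section{Presheaves and Copresheaves}\label{presheaves-secn}

In Sections~\ref{presheaves-secn}--\ref{necessity-secn}, the scheme $X$ is quasi-separated and $\cA$ is a quasi-coherent quasi-algebra over it~\cite[Section~3.1]{Pdomc}. Let $\bB$ be the poset of affine open subschemes subordinate to~$\bW$, including the empty one. Put $R_U=\cO_X(U)$, $A_U=\cA(U)$, and $C_U=C_{R_U}$. All we need to know about the homomorphism of sheaves of rings $\cO_X\to\cA$ is that
$$
R_V\ot_{R_U}A_U\simeq A_V\simeq A_U\ot_{R_U}R_V\qquad\text{for $V\subset U$ in $\bB$.}
$$

\subsection{Derived quasi-coherence and contraherence}
Denote by $\cA\Pre$ and $\cA\Cop$ the categories of presheaves and copresheaves of left $\cA$-modules on~$\bB$. Each is the category of modules over a small preadditive category. Let $\Dqc\subset\sD(\cA\Pre)$ and $\Dct\subset\sD(\cA\Cop)$ consist of the complexes $M$ and $G$ for which the maps
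$$
R_V\ot_{R_U}M(U)\longrightarrow M(V),\qquad
G[V]\longrightarrow\RHom_{R_U}(R_V,G[U])
$$
are quasi-isomorphisms for all $V\subset U$ in~$\bB$.

The objects of $\Dqc$ concentrated in degree~$0$ form the category $\cA\Qcoh$, and those of $\Dct$ form the category $\cA\Lcth$; see~\cite[Sections~2.2 and~3.3]{Pdomc}. The $R_U$-module $R_V$ is flat of projective dimension at most~$1$. Therefore every complex in $\cA\Lcth$ belongs to~$\Dct$. If such a complex is acyclic in $\cA\Cop$, then it is acyclic in $\cA\Lcth$. Indeed, its cocycles satisfy the Hom condition because they are kernels, and the $\operatorname{Ext}^1$ vanishing because they are quotients. We have the obvious functors
$$
\iota\colon\sD(\cA\Qcoh)\longrightarrow\Dqc,\qquad
\lambda\colon\sD(\cA\Lcth)\longrightarrow\Dct.
$$

For an open subset $Y\subset X$, define complexes of $\cA(Y)$-modules
$$
\RG(Y,M)=\Tot\prod_{V_0\subset\dots\subset V_n\subset Y}M(V_0),\qquad
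\LD(Y,G)=\Tot\bigoplus_{V_0\subset\dots\subset V_n\subset Y}G[V_0].
$$
The chains are taken in~$\bB$. The first complex is totalized by products, and the second one by direct sums. These are the standard complexes for the derived limit and colimit over the members of $\bB$ contained in~$Y$. For $Y\in\bB$ they are homotopy equivalent to $M(Y)$ and~$G[Y]$.

\begin{lem}\label{cech-lem}
Let $Y=T_1\cup\dots\cup T_k\subset V$, where $T_i,V\in\bB$. For $M\in\Dqc$ and $G\in\Dct$, the complexes $\RG(Y,M)$ and $\LD(Y,G)$ are naturally quasi-isomorphic to the \v Cech complexes of $M$ and $G$ for this covering. Consequently,
$$
\RG(Y,M)\simeq C_V(Y)\ot_{R_V}M(V),\qquad
\LD(Y,G)\simeq\RHom_{R_V}(C_V(Y),G[V]).
$$
\end{lem}

\begin{proof}
Let $\mathbf S$ consist of the members of $\bB$ contained in some~$T_i$. The intersections of the $T_i$ are affine. The \v Cech complex of the presheaves they represent is a projective resolution of the constant presheaf $\boZ$ on~$\mathbf S$. So the derived limit of $M$ and the derived colimit of $G$ over $\mathbf S$ are the \v Cech complexes. By the definitions of $\Dqc$ and $\Dct$, these are the displayed right-hand sides.

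Apply this to an affine open $T\subset Y$ covered by the sets $T\cap T_i$. It shows that, on $Y$, the complex $M$ is the derived right Kan extension of its restriction to~$\mathbf S$, and $G$ is the derived left Kan extension. Hence the derived (co)limits over $\mathbf S$ are $\RG(Y,M)$ and $\LD(Y,G)$.
\end{proof}

We say that a complex \emph{vanishes on $Y$} if its values at all members of $\bB$ contained in $Y$ are acyclic. By the lemma, this is a local property for objects of $\Dqc$ and~$\Dct$.

\subsection{Direct images}
Let $U\in\bB$ and $N\in\sD(A_U)$. For affine open $T\subset U$, put $\widetilde N(T)=A_T\ot_{A_U}N$ and $\check N[T]=\RHom_{A_U}(A_T,N)$. Define the derived direct images by
$$
(j_{U*}N)(V)=\RG(U\cap V,\widetilde N),\qquad
(j_{U!}N)[V]=\LD(U\cap V,\check N).
$$
By Lemma~\ref{cech-lem}, as complexes of $R_U$-modules,
\begin{equation}\label{direct-image-formula}
(j_{U*}N)(V)\simeq C_U(U\cap V)\ot_{R_U}N.
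\end{equation}
In particular, $j_{U*}$ preserves direct sums and takes modules to~$\sD^{\ge0}$.

\begin{lem}\label{direct-image-lem}
\textup{(a)} The functor $j_{U*}$ takes values in $\Dqc$ and is right adjoint to the functor $M\mapsto M(U)$ on~$\Dqc$. The functor $j_{U!}$ takes values in $\Dct$ and is left adjoint to the functor $G\mapsto G[U]$ on~$\Dct$.

\textup{(b)} Let $Y\subset X$ be quasi-compact and open. For every $M\in\Dqc$ there is a morphism $M\to M'$ whose cone vanishes on~$Y$, where $M'$ is a finitely iterated extension of objects of the form $j_{U*}N$. For every $G\in\Dct$ there is a morphism $G'\to G$ whose cone vanishes on~$Y$, where $G'$ is a finitely iterated extension of objects of the form $j_{U!}N$.
\end{lem}

\begin{proof}
Part~(a): let $V'\subset V$ be members of~$\bB$. Cover $U\cap V$ by finitely many affine open sets $T_i$, and $U\cap V'$ by the sets $T_i\cap V'$. For affine open $T\subset U\cap V$ we have
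$$
R_{V'}\ot_{R_V}\widetilde N(T)\simeq\widetilde N(T\cap V'),\qquad
\RHom_{R_V}(R_{V'},\check N[T])\simeq\check N[T\cap V'].
$$
Comparing the \v Cech complexes, we get $j_{U*}N\in\Dqc$ and $j_{U!}N\in\Dct$.

By construction, the two direct images are the derived right and left Kan extensions of $\widetilde N$ and~$\check N$. On the scheme $U$, the functor $N\mapsto\widetilde N$ is left adjoint to the evaluation at~$U$, and $N\mapsto\check N$ is right adjoint to it. These functors identify $\sD(A_U)$ with the categories $\Dqc$ and $\Dct$ of~$U$. The adjunctions follow.

Part~(b): the morphism $M\to j_{U*}M(U)$ is an isomorphism on~$U$. Its target has the values $\RG(U\cap V,M)$, so it vanishes on every open set on which $M$ vanishes. Hence the fiber vanishes on $U$ and wherever $M$ does. Write $Y=U_1\cup\dots\cup U_k$ with $U_i\in\bB$, pass to such fibers successively for $U_1,\dots,U_k$, and use the octahedral axiom. For~$G$, use the cones of the morphisms $j_{U!}G[U]\to G$ instead.
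\end{proof}

\subsection{Derived $\fHom$ and contratensor product}
Put
$$
S_U(V)=(j_{U*}A_U)(V)=\RG(U\cap V,\cA).
$$
This is a complex of $A_V$-$A_U$-bimodules, depending contravariantly on both $U$ and~$V$. It defines an adjoint pair of derived tensor product and Hom functors between $\sD(\cA\Cop)$ and $\sD(\cA\Pre)$:
$$
\Phi(G)=S\ot^{\mathbb L}_{(\bB,\cA)}G,\qquad
\Psi(M)[U]=\RHom_{\cA\Pre}(S_U,M).
$$
If one replaces $S_U$ by $H^0(S_U)$ and does not derive, these become the formulas for $\cA\odot_\cA-$ and $\fHom_\cA(\cA,-)$ in~\cite[Sections~5.5 and~5.7]{Pdomc}.

The natural morphism
\begin{equation}\label{kernel-tensor}
S_U\ot^{\mathbb L}_{A_U}N\longrightarrow j_{U*}N
\end{equation}
is an isomorphism for all $N\in\sD(A_U)$, since it is one for $N=A_U$ and both sides preserve direct sums. For $V\subset U$ this gives $S_U\ot_{A_U}A_V\simeq S_V$, so $\Psi$ takes values in~$\Dct$. The functor $\Phi$ sends the representable copresheaves to the complexes~$S_U$, so it takes values in~$\Dqc$.

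For an open subset $Y\subset X$ and a complex of copresheaves~$G$, consider the bar complex
\begin{equation}\label{bar}
\Phi_Y(G)=\Tot\bigoplus_{V_0\subset\dots\subset V_n\subset Y}j_{V_n*}\,G[V_0].
\end{equation}
Here $G[V_0]$ is viewed as a complex of $A_{V_n}$-modules. The first face map is a corestriction in~$G$, and the last one is the restriction from $V_n$ to~$V_{n-1}$. The functor $\Phi_Y$ is exact on complexes. It takes complexes vanishing on $Y$ to acyclic ones; in particular, it descends to the derived categories.

\begin{lem}\label{estimates-lem}
\textup{(a)} There is an isomorphism of functors $\Phi\simeq\Phi_X$.

\textup{(b)} Let $U\in\bB$. If $C_V(U\cap V)\ot_{R_V}G[V]\in\sD^{\le0}$ for all $V\in\bB$, then $\Phi(G)(U)\in\sD^{\le0}$.

\textup{(c)} Let $U\in\bB$. If $\RHom_{R_V}(C_V(U\cap V),M(V))\in\sD^{\ge0}$ for all $V\in\bB$, then $\Psi(M)[U]\in\sD^{\ge0}$.
\end{lem}

Applying (b) and~(c) to all shifts, one obtains the same assertions for acyclicity.

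\begin{proof}
For a complex of $A_V$-modules $N$, let $e_VN$ be the complex of copresheaves with the value $N$ on the members of $\bB$ containing~$V$, and zero elsewhere. Let $r_VN$ be the complex of presheaves with the same values. The exact functors $e_V$ and $r_V$ are, respectively, left and right adjoint to the evaluation at~$V$.

The complex $U\mapsto\LD(U,G)$ is a resolution of $G$ with the terms $\bigoplus e_{V_n}G[V_0]$. If $G$ is semifree, then $G[V_0]$ is homotopy flat over $A_{V_n}$. So this resolution computes $\Phi(G)$, and~\eqref{kernel-tensor} gives part~(a). By~\eqref{direct-image-formula}, the value of $j_{V_n*}G[V_0]$ at $U$ is $C_{V_0}(U\cap V_0)\ot_{R_{V_0}}G[V_0]$. This summand enters~\eqref{bar} shifted by~$[n]$, which proves~(b).

Similarly, $U\mapsto\RG(U,M)$ is a coresolution of $M$ with the terms $\prod r_{V_n}M(V_0)$. Lemma~\ref{cech-lem} gives $S_U(V)\simeq A_V\ot_{R_V}C_V(U\cap V)$ as complexes of left $A_V$-modules. Hence
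$$
\RHom(S_U,\,r_{V_n}M(V_0))\simeq\RHom_{R_{V_0}}(C_{V_0}(U\cap V_0),M(V_0)).
$$
Part~(c) follows, since $\sD^{\ge0}$ is closed under extensions, products, and homotopy limits of towers.
\end{proof}

\Section{Covariant Verdier Duality}\label{verdier-secn}

\begin{lem}\label{local-duality-lem}
For $U\in\bB$ and $N\in\sD(A_U)$, there is a natural isomorphism $\Phi(j_{U!}N)\simeq j_{U*}N$. The adjunction morphisms $j_{U!}N\to\Psi\Phi(j_{U!}N)$ and $\Phi\Psi(j_{U*}N)\to j_{U*}N$ are isomorphisms.
\end{lem}

\begin{proof}
By Lemma~\ref{direct-image-lem}(a) and~\eqref{kernel-tensor}, for every $M$ we have
$$
\Hom(\Phi j_{U!}N,M)=\Hom(N,\Psi(M)[U])=\Hom(j_{U*}N,M).
$$
This proves the first assertion. Put $H=\Psi(j_{U*}N)$, so that
\begin{equation}\label{psi-of-direct-image}
H[V]=\RHom_{A_U}(S_V(U),N).
\end{equation}
The unit $j_{U!}N\to H$ induces the identity of $N$ at $V=U$. Therefore it is an isomorphism on~$U$.

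Now cover $U\cap V$ by finitely many affine open sets. By Lemma~\ref{cech-lem}, the map $\LD(U\cap V,H)\to H[V]$ is obtained by applying $\RHom_{A_U}(-,N)$ to the quasi-isomorphism from $S_V(U)=\RG(U\cap V,\cA)$ to the \v Cech complex of~$\cA$. So this map is an isomorphism. The same holds for $j_{U!}N$ in place of~$H$, by definition. Hence the unit is an isomorphism at every~$V$. The assertion about the counit follows from the triangle identity.
\end{proof}

\begin{thm}\label{verdier-thm}
If $X$ is formally taut, then $\Phi$ and $\Psi$ are mutually inverse equivalences between $\Dct$ and $\Dqc$.
\end{thm}

\begin{proof}
Suppose $Y'\Subset Y$. If $G\in\Dct$ vanishes on $Y$, then $\Phi(G)$ vanishes on~$Y'$, by Lemmas~\ref{taut-lem}(a) and~\ref{estimates-lem}(b). If $M\in\Dqc$ vanishes on $Y$, then $\Psi(M)$ vanishes on~$Y'$, by Lemmas~\ref{taut-lem}(b) and~\ref{estimates-lem}(c).

Given $U\in\bB$, choose $U\Subset Y'\Subset Y$. For $G\in\Dct$, Lemma~\ref{direct-image-lem}(b) provides a triangle $G'\to G\to G''$ with $G''$ vanishing on~$Y$. The unit is an isomorphism for $G'$ by Lemma~\ref{local-duality-lem}. Both $G''$ and $\Psi\Phi(G'')$ vanish on~$U$. So $G\to\Psi\Phi(G)$ is an isomorphism at~$U$. In the same way, using the morphism $M\to M'$, one sees that $\Phi\Psi(M)\to M$ is an isomorphism at $U$ for every $M\in\Dqc$.
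\end{proof}

\Section{Na\"\i ve Co-Contra Correspondence}\label{naive-secn}

\subsection{Silly truncations}
Let $\sG$ be the category of modules over a small preadditive category, and $\sT\subset\sD(\sG)$ a strictly full triangulated subcategory. Put $\sE=\sT\cap\sG$, $\sT^{\ge n}=\sT\cap\sD^{\ge n}$, and $\sT^{<n}=\sT\cap\sD^{<n}$. Assume that all complexes in $\sE$ belong to~$\sT$. Let $\sD(\sE)$ be the quotient of the homotopy category $\Hot(\sE)$ by the complexes that are acyclic in~$\sG$.

\begin{prop}\label{realization-prop}
Suppose that every $G\in\sT$ fits in a distinguished triangle $G'\to G\to G''$ with $G'\in\sT^{\ge0}$ and $G''\in\sT^{<0}$. Suppose further that either
\begin{enumerate}
\item[(i)] one can always choose it with $\Hom(G',\sT^{<0})=0$, or
\item[(ii)] one can always choose it with $\Hom(\sT^{\ge0},G'')=0$.
\end{enumerate}
Then the functor $\sD(\sE)\to\sT$ is an equivalence.
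\end{prop}

\begin{proof}
Fix $G\in\sT$. Shifting, we get triangles $G^{\ge n}\to G\to G^{<n}$ of the assumed kind for all $n\in\boZ$. We first realize them as the silly truncations of a complex in~$\sE$.

In both cases $\Hom(G^{\ge n+1},G^{<n})=0$, so $G^{\ge n+1}\to G$ factorizes through~$G^{\ge n}$. Represent the resulting sequence by homotopy projective complexes and chain maps. Let $F$ be its mapping telescope, and $F_n\subset F$ the telescope of the terms with indices~$\ge n$. Then $F=\bigcup_nF_n$ and $F_n\simeq G^{\ge n}$. The morphisms $G^{\ge n}\to G$ extend to a morphism $F\to G$. It is a quasi-isomorphism, because $H^i(G^{\ge n})\simeq H^i(G)$ for $n<i$.

Thus $F_n\in\sT^{\ge n}$ and $F/F_n\simeq G^{<n}\in\sT^{<n}$. It follows that $F_n/F_{n+1}$ has cohomology only in degree~$n$, and $E^n=H^n(F_n/F_{n+1})$ belongs to~$\sE$. The connecting maps make $E=(E^n)$ a complex.

Let $Z^n$ consist of the elements $z\in F_n$ of degree $n$ with $dz\in F_{n+1}$. This defines a subcomplex $Z\subset F$ and morphisms of complexes
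$$
F_m\longleftarrow Z\cap F_m\longrightarrow\sigma^{\ge m}E.
$$
The cohomology of all three complexes in degree $n$ is zero for $n<m$, is $H^m(F_m)$ for $n=m$, and is the image of $H^n(F_n)\to H^n(F_{n-1})$ for $n>m$. For the middle complex this is seen from the definition. For the outer ones it follows from the long exact sequences, as in the computation of cellular homology. So both arrows are quasi-isomorphisms. Passing to the union over~$m$, we obtain $E\simeq G$, $\sigma^{\ge m}E\simeq G^{\ge m}$, and $\sigma^{<m}E\simeq G^{<m}$.

Assume~(i). Then $\Hom(\sigma^{\ge m}E,\sT^{<m})=0$ for all~$m$. The triangle $\sigma^{\ge m}E\to E^m[-m]\to(\sigma^{\ge m+1}E)[1]$ shows that $\Hom(E^m,\sT^{<0})=0$. We claim that
\begin{equation}\label{hom-comparison}
\Hom_{\Hot(\sG)}(E,Q[i])\longrightarrow\Hom_{\sD(\sG)}(E,Q[i])
\end{equation}
is bijective for every complex $Q$ in $\sE$ and every~$i$.

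In both $\Hot(\sG)$ and $\sD(\sG)$ we have $E=\hocolim\sigma^{\ge m}E$ and $Q=\holim\sigma^{<n}Q$. So we may replace $E$ by $\sigma^{\ge m}E$ and assume that $Q$ is bounded above. For $i$ in a given finite range and $l\gg0$, there are no nonzero morphisms $\sigma^{\ge l}E\to Q[i]$ in either category. This reduces the claim to a finite piece of~$E$, hence to a single term~$E^m$. Likewise, there are no nonzero morphisms $E^m\to(\sigma^{<l}Q)[i]$ for $l\ll0$. This reduces the claim to a single term~$Q^n$. In that case it holds because $\Hom(E^m,Q^n[i])=0$ for $i\ne0$.

In particular, $E$ is left orthogonal in $\Hot(\sE)$ to the acyclic complexes. So the left-hand side of~\eqref{hom-comparison} equals $\Hom_{\sD(\sE)}(E,Q[i])$. If $G$ is itself a complex in~$\sE$, then the isomorphism $E\simeq G$ comes from a chain map, which is invertible in~$\sD(\sE)$. Thus $\sD(\sE)\to\sT$ is fully faithful and essentially surjective.

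Under~(ii), the same argument with the arrows reversed shows that the morphisms $Q\to E[i]$ in $\Hot(\sG)$ and in $\sD(\sG)$ agree, and the conclusion follows as before.
\end{proof}

\subsection{The correspondence}
We call $\cA$ (\emph{faithfully}) \emph{flat} if every $A_U$ is a (faithfully) flat left and right $R_U$-module.

\begin{thm}\label{naive-thm}
Let $X$ be weakly semi-separated and formally taut, and let $\cA$ be flat. Then $\iota$, $\Psi$, and $\lambda$ are triangulated equivalences:
$$
\sD(\cA\Qcoh)\simeq\Dqc\simeq\Dct\simeq\sD(\cA\Lcth).
$$
\end{thm}

\begin{proof}
The middle equivalence is Theorem~\ref{verdier-thm}. We use it to verify condition~(ii) of Proposition~\ref{realization-prop} for~$\Dqc$, and condition~(i) for~$\Dct$.

\emph{The co side.} The functor $\rho=\Phi\Psi\colon\sD(\cA\Pre)\to\Dqc$ is right adjoint to the inclusion. Indeed, for $G\in\Dct$ and any $H$ we have $\Hom(\Phi G,H)=\Hom(G,\Psi H)=\Hom(\Phi G,\rho H)$. Since $\Dqc$ is closed under canonical truncations, $\rho$ preserves~$\sD^{\ge0}$.

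Represent $M\in\Dqc$ by a homotopy injective complex $I$ of injective presheaves. Put $M'=\rho(\sigma^{\ge0}I)$ and $M''=\rho(\sigma^{<0}I)$. We get a triangle $M'\to M\to M''$ with $M'\in\Dqc^{\ge0}$. The complex $\sigma^{<0}I$ is homotopy injective, because $I$ and $\sigma^{\ge0}I$ are. Hence $\Hom(\Dqc^{\ge0},M'')=0$.

It remains to show that $M''\in\sD^{<0}$. Put $G=\Psi(M'')$. For an $R_V$-module~$L$, the right flatness of $A_V$ and~\eqref{kernel-tensor} give
$$
\RHom_{R_V}(L,G[V])\simeq\RHom(j_{V*}(A_V\ot_{R_V}L),\,M'').
$$
This lies in $\sD^{<0}$, since $j_{V*}(A_V\ot_{R_V}L)\in\Dqc^{\ge0}$. By Lemmas~\ref{amplitude-lem}(b) and~\ref{estimates-lem}(b), we conclude that $M''\simeq\Phi(G)\in\sD^{<0}$.

\emph{The contra side.} Every object of $\Dct$ has the form $\Psi(M)$ with $M\in\Dqc$, and
$$
H^i(\Psi(M)[U])=\Hom(S_U[-i],M).
$$
We use the small object argument, as in~\cite{ET}. Choose homotopy projective resolutions $\overline S_U$ of the complexes~$S_U$, and an infinite regular cardinal $\kappa$ exceeding their cardinalities. Put $M_0=M$. Let $M_{\beta+1}$ be the cone of the morphism $\bigoplus\overline S_U[-i]\to M_\beta$, where the sum runs over all $U\in\bB$, all $i\ge0$, and all chain maps $\overline S_U[-i]\to M_\beta$. At limit ordinals take unions.

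Any chain map $\overline S_U[-i]\to M_\kappa$ with $i\ge0$ lands in some $M_\beta$ with $\beta<\kappa$, and so is homotopic to zero. Hence $\Psi(M_\kappa)\in\Dct^{<0}$.

We have a triangle $F\to M\to M_\kappa$ with $F=(M_\kappa/M)[-1]$. The complex $F$ has a continuous well-ordered filtration, split in each degree, whose successive quotients are direct sums of complexes $\overline S_U[-i]$ with $i\ge0$. In particular, $F\in\Dqc$. If $H\in\Dct^{<0}$, then all chain maps from these quotients to $\Phi(H)$ are homotopic to zero. Null-homotopies can therefore be extended along the filtration by transfinite induction. So $\Hom(\Psi F,H)=\Hom(F,\Phi H)=0$.

It remains to show that $\Psi(F)\in\sD^{\ge0}$. By Lemma~\ref{cech-lem} and the left flatness of~$\cA$, the complex $S_U(V)$ is quasi-isomorphic to a finite complex of flat $R_V$-modules in degrees~$\ge0$. Hence $L\ot^{\mathbb L}_{R_V}S_U(V)\in\sD^{\ge0}$ for all $R_V$-modules~$L$. By transfinite induction, $L\ot^{\mathbb L}_{R_V}F(V)\in\sD^{\ge0}$. Lemmas~\ref{amplitude-lem}(a) and~\ref{estimates-lem}(c) now give $\Psi(F)\in\sD^{\ge0}$.
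\end{proof}

\begin{rems}
(1) For $G\in\cA\Lcth$, the triangle just constructed is a short exact sequence $0\to G''[-1]\to G'\to G\to0$ in $\cA\Lcth$ with $G'$ projective. So this exact category has enough projective objects. In particular, this holds over every Noetherian scheme. For $\cA=\cO_X$ and finite Krull dimension, see~\cite[Corollary~6.2.4]{Pcosh}.

(2) If $X$ is semi-separated, then $C_V(U\cap V)$ is quasi-isomorphic to a flat module. The assumptions of Lemma~\ref{amplitude-lem} are then needed only for $L=R$. So over a semi-separated formally taut scheme, Theorem~\ref{naive-thm} holds without the flatness of~$\cA$.
\end{rems}

\Section{Necessity of the Conditions}\label{necessity-secn}

\subsection{The criterion}
Open subschemes of $X$ are considered with the restrictions of $\bW$ and~$\cA$.

\begin{thm}\label{criterion-thm}
Let $X$ be a quasi-separated scheme and $\cA$ a faithfully flat quasi-coherent quasi-algebra over~$X$. Then conditions \textup{(a)}, \textup{(b)}, and~\textup{(c)} of the Main Theorem are equivalent. If $X$ is weakly semi-separated, then it suffices to require the lifting in~\textup{(c)} over $X$ alone.
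\end{thm}

\begin{proof}
Condition~(a) passes to quasi-compact open subschemes. So it implies (b) and~(c) by Theorem~\ref{naive-thm}.

For $U\in\bB$ and an $A_U$-module $J$, put $j_U^0J=H^0(j_{U*}J)$ and $\cT_U(J)=\tau^{\ge1}j_{U*}J$. The functor $j^0_U$ is right adjoint to the exact functor of sections over $U$ on $\cA\Qcoh$. So for injective $J$ and $M\in\sD(\cA\Qcoh)$ we have
\begin{equation}\label{representing}
\Hom(M,j_U^0J)=\Hom_{A_U}(H^0M(U),J).
\end{equation}
By \eqref{direct-image-formula}, Section~\ref{wss-subsecn}, and faithful flatness, $X$ is weakly semi-separated if and only if $\cT_U(J)=0$ for all $U\in\bB$ and all injective~$J$.

\emph{Condition~\textup{(b)} implies weak semi-separatedness.} If $\iota$ is an equivalence, then $j^0_UJ$ and $j_{U*}J$ represent the same functor on $\Dqc$, by~\eqref{representing} and Lemma~\ref{direct-image-lem}(a). Hence $\cT_U(J)=0$.

\emph{Condition~\textup{(c)} implies weak semi-separatedness.} Fix $U,V\in\bB$. We have to show that $\cT_U(J)(V)$ is acyclic for injective~$J$. This complex depends only on $U\cup V$, so we may assume that $X=U\cup V$.

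Products are exact in $\cA\Lcth$ and are computed on cosections over members of~$\bB$. So $\lambda$ preserves products, and therefore $\Psi\iota\simeq\lambda\Theta$ does too. By~\eqref{representing}, the functor $J\mapsto\Psi(j^0_UJ)$ preserves products of injective modules. By~\eqref{psi-of-direct-image}, so does $J\mapsto\Psi(j_{U*}J)$. Hence $J\mapsto\Psi(\cT_U(J))$ preserves them.

The complex $\cT_U(J)$ vanishes on~$U$. Thus the morphism $\cT_U(J)\to j_{V*}(\cT_U(J)(V))$ is an isomorphism on both $U$ and~$V$, hence on~$X$. Lemma~\ref{local-duality-lem} gives a natural isomorphism $\Psi(\cT_U(J))[V]\simeq\cT_U(J)(V)$. We have shown that the functors
$$
h^q(J)=H^q((j_{U*}J)(V)),\qquad q\ge1,
$$
preserve products of injective modules.

Let $I=(x_1,\dots,x_r)\subset R_V$ have the zero locus $V\setminus U$. Since $\cT_U(J)$ vanishes on~$U$, each element of $h^q(J)$ is annihilated by a power of~$I$. Apply this to the tautological element of $h^q(J)^\Lambda=h^q(J^\Lambda)$, where $\Lambda$ is the underlying set of~$h^q(J)$. We see that a single power $I^n$ annihilates~$h^q(J)$.

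Suppose some $h^q(J)$ is nonzero, and take the largest such~$q$. The complex $(j_{U*}J)(V)$ is quasi-isomorphic to a finite \v Cech complex built from $R_T$-modules with $T\subset U\cap V$, and $IR_T=R_T$ for such~$T$. Therefore $K_n\ot_{R_V}(j_{U*}J)(V)$ is acyclic. But its cohomology in degree $q$ is $h^q(J)/(x_1^n,\dots,x_r^n)h^q(J)=h^q(J)$. This is a contradiction.

\emph{Formal tautness.} Assume now that $X$ is weakly semi-separated, and that $\Psi$ and $\Phi$ lift to mutually inverse equivalences over~$X$. Then there is an isomorphism of functors $\iota\simeq\Phi_X\Psi\iota$.

Fix $U\in\bB$. The unit element $1\in A_U$ corresponds to a class in $H^0(\Phi_X\Psi(\cA)(U))$. A cocycle in~\eqref{bar} involves only finitely many chains. So this class comes from $\Phi_Y\Psi(\cA)$ for some quasi-compact open $Y\subset X$. By naturality, $Y$ has the following property:
\begin{itemize}
\item[$(*)$] if $M\in\sD(\cA\Qcoh)$ and $\Psi\iota(M)$ vanishes on~$Y$, then every morphism $\cA\to M$ takes $1$ to zero in $H^0(M(U))$.
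\end{itemize}

We claim that $U\Subset Y$. Let $V\in\bB$, and let $I=(x_1,\dots,x_r)\subset R_V$ have the zero locus $V\setminus Y$. Let $N\in\sD(A_V)$ be the cone of $\LD(V\cap Y,\check A_V)\to A_V$. By Lemma~\ref{cech-lem} and~\eqref{completion}, we have $N\simeq\holim_n(K_n\ot_{R_V}A_V)$ over~$R_V$. So $N$ has bounded cohomology and $\check N$ vanishes on $V\cap Y$. Hence $j_{V!}N$ vanishes on~$Y$.

Represent $N$ by a bounded below complex of injective modules~$J$, and put $M=j^0_VJ$. As $X$ is weakly semi-separated, $\iota(M)\simeq j_{V*}N$. Then $\Psi\iota(M)\simeq j_{V!}N$ by Lemma~\ref{local-duality-lem}. So $(*)$ applies to the morphism $\cA\to M$ adjoint to $A_V\to J$.

Let $\xi\in H^0(N)$ be the image of~$1$, and let $t\in R_V$ satisfy $D(t)\subset U$. Restricting from $U$ to $D(t)$, we find that $\xi$ vanishes in $H^0(N)[t^{-1}]$. So $t^k\xi=0$ for some~$k$. Project this equation to
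$$
H^0(K_n\ot_{R_V}A_V)=A_V/(x_1^n,\dots,x_r^n)A_V.
$$
By faithful flatness we get $t^k\in(x_1^n,\dots,x_r^n)\subset I^n$ for all~$n$. Thus $U\Subset Y$, and $X$ is formally taut.
\end{proof}

\subsection{A scheme admitting no equivalence}

\begin{ex}\label{no-equivalence}
Let $p$ be a prime. Glue copies $U_1,U_2,\dots$ of $\Spec\boZ_{(p)}$ along the generic point $V=\Spec\boQ$. The resulting scheme $X$ is regular, one-dimensional, and semi-separated. Its nonempty affine open subschemes are $V$ and the~$U_\alpha$. We claim that $\sD(X\Qcoh)$ and $\sD(X\Ctrh)$ are not equivalent as triangulated categories.

Consider the following property of a triangulated category. There are objects $Q,Z_1,Z_2,\dots$ such that
\begin{itemize}
\item $p$ acts invertibly on $Q$, and $\Hom(Q,Q[i])=0$ for $i\ne0$;
\item $\Hom(Z_\alpha,Q)\ne0$ for all~$\alpha$;
\item the coproduct and the product of the $Z_\alpha$ exist, and the canonical morphism between them is an isomorphism.
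\end{itemize}

The category $\sD(X\Ctrh)$ has this property. Let $Q$ have the value $\boQ$ at $V$ and at all~$U_\beta$. Let $Z_\alpha$ have the $p$-adic integers $\boZ_p$ as its value at~$U_\alpha$, and zero elsewhere. Then $\Hom(Q,\fP)=\fP[V]$ and $\Hom(Z_\alpha,\fP)=\Hom(\boZ_p,\fP[U_\alpha])$. These functors are exact on $X\Ctrh$, the second one because $\boZ_p/\boZ_{(p)}$ is a $\boQ$-vector space. So $Q$ and the $Z_\alpha$ are projective. The cosheaf with the value $\boZ_p$ at every $U_\alpha$ and zero at $V$ is both the coproduct and the product of the $Z_\alpha$ in $X\Ctrh$. By projectivity and exactness of products, the same is true in the derived category.

Suppose that $\sD(X\Qcoh)$ has the property. Then $Q$ is the direct image from $V$ of a vector space placed in one degree, which we may take to be~$0$. So for every $\alpha$ there is a cocycle $z_\alpha\in Z_\alpha^0(V)$ with nonzero cohomology class. Choose $n_{\alpha\beta}\ge0$ such that $p^{n_{\alpha\beta}}z_\alpha$ extends to a cocycle over~$U_\beta$. Multiplying $z_\alpha$ by a power of~$p$, we can arrange that $n_{\alpha\beta}=0$ for $\beta\le\alpha$. Then $n_\beta=\max_\alpha n_{\alpha\beta}$ is finite.

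Let $\mathcal L\subset\cO_X$ be the ideal sheaf generated by $p^{n_\beta}$ on each~$U_\beta$. There are morphisms $\mathcal L\to Z_\alpha$ taking $1\in\mathcal L(V)$ to~$z_\alpha$. Together they define a morphism into the product, hence into $\bigoplus_\alpha Z_\alpha$. We obtain an element of $\bigoplus_\alpha H^0(Z_\alpha(V))$ with all components nonzero, which is impossible.
\end{ex}

\Section{$\cD$-$\Omega$ Duality over an Arbitrary Scheme}\label{koszul-secn}

In this section $X$ is any scheme, and $\cA$ and $\cB$ come from a twisted Lie algebroid $(\g,\widetilde\g)$ with $\g$ finite locally free of bounded rank.

\subsection{The setting}
We recall the constructions of~\cite[Section~9]{Pdomc}. The quasi-algebra $\cA$ has an increasing filtration $F$ with associated graded algebra $\Sym(\g)$. So $A_U$ is projective and faithfully flat over $R_U$ on both sides. The underlying graded algebra of $\cB$ is $\cB^*=\bigwedge(\g^\vee)$. There are two Chevalley--Eilenberg CDG-bimodules:
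$$\textstyle
\cC=\cB^*\ot_{\cO_X}\cA,\qquad
\cC^\vee=\mathcal Hom_{\cA^{\mathrm{op}}}(\cC,\cA)=\cA\ot_{\cO_X}\bigwedge(\g).
$$
Let $v_i$ and $e^i$ be dual local bases of $\g$ and $\g^\vee$, and $\tilde v_i\in\widetilde\g$ the lifts of the $v_i$ given by the chosen local splitting. Then the differential on $\cC$ is
$$\textstyle
d(b\ot a)=db\ot a+\sum_ie^ib\ot\tilde v_ia.
$$

Besides the DG-categories $\cB\Qcoh$ and $\cB\Lcth$ of quasi-coherent and $\bW$-locally contraherent CDG-modules, we use the DG-category $\cB\Pre$. Its objects are the systems of CDG-modules over $\cB(U)$, $U\in\bB$, with compatible restriction maps; no quasi-coherence is required.

A CDG-module is \emph{trivial} if $\cB^{>0}$ acts on it by zero, so that it is just a complex of $\cO_X$-modules. The reduced coderived category $\Dco$ is the quotient of the homotopy category by the thick subcategory generated by the coacyclic CDG-modules and the trivial acyclic ones. For the reduced contraderived category $\Dctr$ one uses contraacyclic CDG-modules instead~\cite[Sections~11.5 and~11.7]{Pdomc}. Here the coacyclic (respectively, contraacyclic) objects form the smallest triangulated subcategory that contains the totalizations of short exact sequences and is closed under direct sums (respectively, products).

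The Koszul duality functor
$$
\sK=\cC\ot_\cA-=\cB^*\ot_{\cO_X}-
$$
is computed separately at each $U\in\bB$, for presheaves and for cosheaves alike. On cosheaves it is the functor $\Cohom_\cA(\cC^\vee,-)$ of~\cite[Section~13.4]{Pdomc}. In the opposite direction, put $\sK'=\cC^\vee\ot_{\cB^*}-$ for presheaves and $\sK'=\Cohom_{\cB^*}(\cC,-)$ for cosheaves. The functor $\Cohom$ is computed by taking Hom at each $U\in\bB$.

Call a quasi-coherent graded bimodule \emph{biprojective} if its sections over affine open subschemes are projective graded modules on each side. Both $\cC$ and $\cC^\vee$ are biprojective, as $\bigwedge(\g)$ is locally free of rank one over~$\cB^*$. The tensor product with a biprojective bimodule is exact, and preserves direct sums and quasi-coherence. The $\Cohom$ from it is exact, and preserves products and $\bW$-local contraherence~\cite[Sections~13.1--13.2]{Pdomc}.

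\subsection{The adjunction morphisms on the level of bimodules}
Let
$$
\varepsilon\colon\cC^\vee\ot_{\cB^*}\cC\longrightarrow\cA,\qquad
\eta\colon\cB\longrightarrow\cC\ot_\cA\cC^\vee=\mathcal End_{\cA^{\mathrm{op}}}(\cC)
$$
be the evaluation and the action morphisms. In~\cite{Pdomc}, the assumptions on $X$ enter the Koszul duality through resolutions and filtrations of contraherent CDG-modules. We filter a bimodule instead.

\begin{lem}\label{bimodule-lem}
\textup{(a)} Over any affine open $U\subset X$, the cone of $\varepsilon$ is contractible as a complex of left $A_U$-modules, and as a complex of right $A_U$-modules.

\textup{(b)} The morphism $\eta$ is injective. Its cokernel $\cN$ is the union of a chain of quasi-coherent CDG-subbimodules $0=\cN_0\subset\cN_1\subset\dotsb$ whose successive quotients are biprojective and contractible.
\end{lem}

\begin{proof}
Part~(a): filter $\cC^\vee\ot_{\cB^*}\cC=\cA\ot\bigwedge(\g)\ot\cA$ by the total degree. The associated graded of $\varepsilon$ is the Koszul resolution $\Sym(\g)\ot\bigwedge(\g)\ot\Sym(\g)\to\Sym(\g)$ of the diagonal. So the cone is a finite exact complex of biprojective bimodules.

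Part~(b): filter $\cC\ot_\cA\cC^\vee$ by the graded subbimodules $\cB^*\ot F_n\cA\ot\bigwedge(\g)$. The successive quotients are $\mathcal End_{\cO_X}(\cB^*)\ot\Sym^n(\g)$. The differential is the graded commutator with the differential of~$\cC$, so it raises the filtration by at most one. On the associated graded it induces the graded commutator $\bar d$ with $\sum_ie^i\ot v_i$.

We claim that locally $\cB^*\to(\mathcal End_{\cO_X}(\cB^*)\ot\Sym(\g),\bar d)$ is the inclusion of a direct summand with a contractible complement, both in complexes of left $\cB^*$-modules and in complexes of right ones. A choice of basis makes this morphism a tensor product of the analogous morphisms in rank one. In rank one, we have $B=R\oplus Re$ and $\End_R(B)=B\oplus B\partial=B\oplus\partial B$, where $\partial=\partial/\partial e$. The claim follows from the equations $[e,B]=0$ and $[e,\partial]=1$.

Thus $\eta$ is injective. For the induced filtration $F$ on~$\cN$, the complex
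$$
0\longrightarrow\mathrm{gr}_0\,\cN\overset{\bar d}\longrightarrow
\mathrm{gr}_1\,\cN\overset{\bar d}\longrightarrow\dotsb
$$
is exact, with biprojective cocycles. Let $\cN_n\subset F_n\cN$ be the preimage of the cocycles in $\mathrm{gr}_n\,\cN$. In other words, $\cN_n=\{x\in F_n\cN\mid dx\in F_n\cN\}$. This subbimodule is preserved by~$d$, because $d^2$ is the commutator with the curvature element and so preserves $F_n\cN$. We have $\cN_0=0$ and $\cN_n\subset F_n\cN\subset\cN_{n+1}$.

By exactness, $\bar d$ is an isomorphism $F_n\cN/\cN_n\to\cN_{n+1}/F_n\cN$. So $\cN_{n+1}/\cN_n$ is biprojective. Let $s$ be the composition
$$
\cN_{n+1}/\cN_n\longrightarrow\cN_{n+1}/F_n\cN
\xrightarrow{\ \bar d^{-1}\ }F_n\cN/\cN_n\longrightarrow\cN_{n+1}/\cN_n.
$$
This is a globally defined bimodule map of degree~$-1$. For $x\in F_n\cN/\cN_n$ we have $sx=0$, $s\,dx=x$, and $s\,d^2x=0$. Over an affine open subscheme, such elements $x$ and their differentials $dx$ span $\cN_{n+1}/\cN_n$. Hence $ds+sd=\mathrm{id}$.
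\end{proof}

\subsection{Koszul duality}

\begin{thm}\label{koszul-thm}
For any scheme $X$, the functor $\sK$ induces triangulated equivalences
\begin{gather*}
\sD(\cA\Qcoh)\simeq\Dco(\cB\Qcoh),\qquad
\sD(\cA\Pre)\simeq\Dco(\cB\Pre),\\
\sD(\cA\Lcth)\simeq\Dctr(\cB\Lcth).
\end{gather*}
\end{thm}

\begin{proof}
The CDG-module $\sK(M)$ has a finite filtration with the trivial quotients $\cB^i\ot_{\cO_X}M$. These are acyclic if $M$ is. So $\sK$ descends to the quotient categories.

The functor $\sK'$ is exact and preserves direct sums (for cosheaves, products). So it takes coacyclic (contraacyclic) CDG-modules to acyclic complexes. On trivial CDG-modules it is the tensor product with, or the $\Cohom$ from, a finite complex of locally projective $\cO_X$-modules. Hence it takes trivial acyclic CDG-modules to acyclic complexes. So $\sK'$ descends as well.

By Lemma~\ref{bimodule-lem}(a), the morphism $\varepsilon$ induces quasi-isomorphisms $\sK'\sK(M)\to M$ for complexes of presheaves, and $\fP\to\sK'\sK(\fP)$ for complexes of cosheaves.

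For a presheaf or a quasi-coherent sheaf of CDG-modules~$N$, we have a short exact sequence
$$
0\longrightarrow N\longrightarrow\sK\sK'(N)\longrightarrow\cN\ot_{\cB^*}N\longrightarrow0.
$$
The last term is the union of the CDG-submodules $\cN_n\ot_{\cB^*}N$. Each of them is a finitely iterated extension of contractible objects. The telescope exact sequence shows that the union is coacyclic.

For $\fQ\in\cB\Lcth$, we have a short exact sequence
$$
0\longrightarrow\Cohom_{\cB^*}(\cN,\fQ)\longrightarrow\sK\sK'(\fQ)\longrightarrow\fQ\longrightarrow0.
$$
The CDG-modules $\fQ_n=\Cohom_{\cB^*}(\cN_n,\fQ)$ form a tower of admissible epimorphisms with contractible kernels, starting from $\fQ_0=0$. So they are contraacyclic. The sequence
$$\textstyle
0\longrightarrow\Cohom_{\cB^*}(\cN,\fQ)\longrightarrow\prod_n\fQ_n\longrightarrow\prod_n\fQ_n\longrightarrow0
$$
is exact at every $U\in\bB$. Hence its first term is contraacyclic.
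\end{proof}

\begin{rem}
The contraacyclicity of the cone of $\sK\sK'(\fQ)\to\fQ$ is the only step in the proof of~\cite[Theorem~13.9(a)]{Pdomc} that uses the assumptions on the scheme. So the semiderived duality $\sD^{\mathsf{si}}(\cA\Lcth)\simeq\sD^{\mathsf{ctr}}(\cB\Lcth)$ also holds over every scheme, for $\g$ of bounded rank.
\end{rem}

\Section{Quadrality Diagram}\label{quadrality-secn}

We keep the notation of Section~\ref{koszul-secn} and assume again that $X$ is quasi-separated.

\subsection{Derived contratensor product of CDG-modules}
Formula~\eqref{bar} makes sense for $\fQ\in\cB\Lcth$. Indeed, $\fQ[V_0]$ is a CDG-module over $\cB(V_n)$, and so defines a quasi-coherent CDG-module on~$V_n$. The complexes defining $\RG$ and $\Phi_X$ are then complexes of CDG-modules and closed morphisms, and we totalize them as before. This gives an exact DG-functor
$$
\Phi^\cB_X\colon\cB\Lcth\longrightarrow\cB\Pre.
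$$
It is the contratensor product $\cB\odot_{\cB^*}-$ of~\cite[Section~12.1]{Pdomc}, with the direct images and the colimit replaced by their standard complexes.

Following~\cite{Pdomc}, we apply it to \emph{thick} CDG-modules. These are the $\fQ$ for which $\operatorname{Tor}_1^{\cB^*(U)}(R_U,\fQ[U])=0$ for all $U\in\bB$. They are closed under shifts and cones, and include all the CDG-modules $\sK(\fP)$. We need two facts about them.
\begin{itemize}
\item On any scheme, a thick $\fQ$ has a canonical finite filtration by admissible CDG-submodules with trivial successive quotients. It is defined separately at each $U\in\bB$~\cite[Lemma~11.26]{Pdomc}.
\item On an affine scheme, a thick $\fQ$ vanishes in $\Dctr$ if and only if these quotients are acyclic~\cite[Theorem~11.30(a)]{Pdomc}.
\end{itemize}

\begin{lem}\label{cdg-phi-lem}
\textup{(a)} There is an isomorphism of DG-functors $\Phi^\cB_X\circ\sK\simeq\sK\circ\Phi_X$ on complexes in $\cA\Lcth$.

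\textup{(b)} If a thick CDG-module $\fQ$ vanishes in $\Dctr(\cB\Lcth)$, then $\Phi^\cB_X(\fQ)$ vanishes in $\Dco(\cB\Pre)$.
\end{lem}

\begin{proof}
Part~(a): the functor~\eqref{bar} is built from restrictions and extensions of scalars along inclusions in~$\bB$, products, and direct sums. The functors $\cC(U)\ot_{A_U}-=\cB^*(U)\ot_{R_U}-$ commute with all these operations, compatibly with the differentials. This is because $\cC$ is a quasi-coherent CDG-bimodule and $\cB^*(U)$ is a finitely generated projective $R_U$-module.

Part~(b): the restriction to $U\in\bB$ is exact and preserves products. So $\fQ|_U$ vanishes in the reduced contraderived category over~$U$. By the two facts above, the trivial quotients of the canonical filtration of $\fQ$ are acyclic on every~$U$. On trivial CDG-modules, $\Phi^\cB_X$ is the functor $\Phi_X$ for the quasi-algebra~$\cO_X$, which preserves acyclicity. Hence $\Phi^\cB_X(\fQ)$ has a finite filtration with trivial acyclic quotients.
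\end{proof}

By the proof of Theorem~\ref{koszul-thm}, every object of $\cB\Lcth$ receives a closed morphism with a contraacyclic cone from a thick CDG-module. So $\Dctr(\cB\Lcth)$ is the quotient of the homotopy category of thick CDG-modules by the objects occurring in Lemma~\ref{cdg-phi-lem}(b). Applying $\Phi^\cB_X$ to thick resolutions, we obtain a triangulated functor
$$
\mathbb L\Phi^\cB_X\colon\Dctr(\cB\Lcth)\longrightarrow\Dco(\cB\Pre).
$$

\subsection{The main result}

\begin{thm}\label{quadrality-thm}
For any quasi-separated scheme $X$, the diagram
$$
\xymatrix{
\sD(\cA\Qcoh)\ar[rr]^-{\sK}\ar[d]_\iota && \Dco(\cB\Qcoh)\ar[d]\\
\sD(\cA\Pre)\ar[rr]^-{\sK} && \Dco(\cB\Pre)\\
\sD(\cA\Lcth)\ar[rr]^-{\sK}\ar[u]^{\Phi\lambda} && \Dctr(\cB\Lcth)\ar[u]_{\mathbb L\Phi^\cB_X}}
$$
is commutative, and its rows are equivalences. If $X$ is weakly semi-separated and formally taut, then in each column the two vertical functors are fully faithful and have the same essential image. They therefore define equivalences between the top and bottom rows, which make~\eqref{square} a commutative square.
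\end{thm}

\begin{proof}
The upper vertical functors are induced by inclusions, so the upper square commutes. The lower square commutes by Lemmas~\ref{estimates-lem}(a) and~\ref{cdg-phi-lem}(a), since the CDG-modules $\sK(\fP)$ are thick. The rows are equivalences by Theorem~\ref{koszul-thm}. Under the two conditions on~$X$, both functors in the left column are equivalences onto~$\Dqc$, by Theorem~\ref{naive-thm}. The assertion about the right column follows from the commutativity.
\end{proof}

Since $\cA$ is faithfully flat, Theorems~\ref{criterion-thm}, \ref{koszul-thm}, and~\ref{quadrality-thm} together prove the Main Theorem. The assertions about Noetherian and locally Noetherian schemes follow by Examples~\ref{wss-exs}(1) and~\ref{taut-exs}(1--2).

\begin{rem}
Let $X$ be quasi-compact and semi-separated. Then the direct images in~\eqref{bar} can be replaced by the underived ones. The augmentation of the bar complex gives a morphism from $\Phi\lambda$ to the functor $\iota\circ(\cA\odot^{\mathbb L}_\cA-)$ of~\cite{Pdomc}. It is an isomorphism on the objects $j_{U!}N$, by Lemma~\ref{local-duality-lem} and the projection formula for the contratensor product~\cite[Section~5.8]{Pdomc}. These objects generate the triangulated category $\Dct$ by Lemma~\ref{direct-image-lem}(b). So our left column agrees with that of~\cite[Theorem~14.18]{Pdomc}. The rows are given by the same functors, and both squares commute. Hence the right columns agree as well.
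\end{rem}

\end{document}
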